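# Intervals in the Lagrange and Markov Spectra of Negatively Curved Surfaces: a Direct Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moreira and Romaña proved that, for typical finite-area metrics of pinched negative curvature on a surface and typical functions on the unit tangent bundle, the Lagrange and Markov spectra of the geodesic flow have non-empty interior. We give a short proof that uses only standard facts on geodesic flows and horseshoes. The same argument gives their theorems for functions on the surface and for the height function of a cusp.

## 1. Introduction

The Lagrange value of an irrational number $x$ is $\limsup_{q\to\infty}\big(q\operatorname{dist}(qx,\mathbb Z)\big)^{-1}$, and the finite Lagrange values form the classical *Lagrange spectrum*. The *Markov spectrum* is built in a similar way from the minima of indefinite binary quadratic forms. Using continued fractions, Perron described the two sets as the upper limits and the suprema of one function along the orbits of a shift. Hall [H] showed that both contain a half-line, and Freiman found the largest such half-line (see [CF]).

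Perron's description makes sense for any flow $\phi$ and any continuous function $F$ on its phase space. It leads to the *dynamical spectra*
$$\mathbb L(\phi,F)=\Big\{\limsup_{t\to+\infty}F(\phi^tv)\Big\},\qquad \mathbb M(\phi,F)=\Big\{\sup_{t\in\mathbb R}F(\phi^tv)\Big\},$$
where $v$ ranges over the phase space.

For geodesic flows and the height in a cusp, half-lines were found by Schmidt and Sheingorn [SS] and by Artigiani, Marchese and Ulcigrai [AMU] on hyperbolic surfaces, and by Parkkonen and Paulin [PP] in variable curvature and dimension at least three. For surfaces of variable curvature, Moreira and Romaña [MR2] proved that the spectra typically contain intervals. Related results for three-dimensional flows, where one may perturb the vector field freely, appear in [R] and [RV]. Our purpose is to give a simpler proof of the three theorems of [MR2].

### 1.1 Statement of the Main Results

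Let $M$ be a connected surface. Let $\mathscr G^3(M)$ be the space of complete $C^3$ metrics of finite area whose curvature lies between two negative constants. By rescaling, we identify all the unit tangent bundles with the bundle of directions $\pi\colon SM\to M$. The geodesic flow of $g$ is denoted by $\phi_g$.

When $M$ is not compact there is a choice of topologies. In the statements below, openness holds in the compact-open topology, while density and approximation hold in the Whitney topology. The statements are therefore true in both. Note that $\mathscr G^3(M)$ is Whitney-open among all $C^3$ metrics.

**Theorem 1.1.** *Let $g_0\in\mathscr G^3(M)$. There is an open set $\mathcal G\subset\mathscr G^3(M)$, containing metrics arbitrarily close to $g_0$, such that each $g\in\mathcal G$ admits an open and dense set $\mathcal H_g\subset C^2(SM,\mathbb R)$ with*
$$\operatorname{int}\mathbb L(\phi_g,F)\ne\emptyset\quad\text{and}\quad\operatorname{int}\mathbb M(\phi_g,F)\neq\emptyset\qquad\text{for all }F\in\mathcal H_g.$$
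*This is persistent: the set of pairs $\{(F,g):g\in\mathcal G,\ F\in\mathcal H_g\}$ is open.*

**Theorem 1.2.** *For $g\in\mathcal G$, the set of $f\in C^2(M,\mathbb R)$ such that $f\circ\pi\in\mathcal H_g$ is open and dense. Thus Theorem 1.1, including persistence, also holds for functions on $M$.*

As in [PP], the *height function* of an end is $\operatorname{ht}(x)=\lim_{t\to\infty}\big(t-d(x,\Gamma(t))\big)$, where $\Gamma$ is a minimizing ray going to that end.

**Theorem 1.3.** *For every $g\in\mathcal G$ and every end of $M$, the spectra $\mathbb L(\phi_g,\operatorname{ht}\circ\pi)$ and $\mathbb M(\phi_g,\operatorname{ht}\circ\pi)$ have non-empty interior.*

The proof in [MR2] rests on the Moreira–Yoccoz theory of stable intersections of Cantor sets [MY1, MY2], the main theorem of [MR1], the constructions of [R], and the Klingenberg–Takens theorem. It also needs a combinatorial selection of horseshoes that do not interfere with each other, and a separate analysis for each class of functions. We use none of these results. Three observations take their place.

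1. The maximum of $F$ can be placed on one homoclinic orbit, above all the values of $F$ on the horseshoe. Then $F$ has to be examined only near one point, and the three theorems follow from one criterion.
2. Nearby geodesics on a single weak stable leaf do not cross. They can therefore be deflected independently, by changing the metric in disjoint discs.
3. If one of two Cantor sets has dimension close to $1$, a first-moment estimate replaces both the Marstrand-type argument and the scale recurrence lemma of [MY1]. No nonlinearity condition is needed.

Several ideas are borrowed. Proving that a set of configurations is recurrent by means of a random perturbation is the method of Moreira and Yoccoz [MY1]; Takahashi [T] adapted it to homogeneous Cantor sets. The plan of perturbing a small horseshoe by conformal bumps that a large horseshoe does not meet comes from [MR2]. We build the large horseshoe from recurrence, following Katok [K]. The transversality condition on $dF$ appears in [MR1], as does the classical concatenation that turns Markov values into Lagrange values.

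Section 2 collects the standard tools. Section 3 constructs the horseshoes and Section 4 the typical functions. Section 5 contains the perturbation of the metric. Theorems 1.1 and 1.2 are proved in Section 6, and Theorem 1.3 in Section 7.

## 2. Preliminaries

### 2.1 Geodesic Flow

Let $g\in\mathscr G^3(M)$ have curvature in $[-\beta^2,-\alpha^2]$. Its geodesic flow $\phi$ is $C^2$ and preserves the Liouville probability measure $\mu$. We use the following classical facts (see [E1], [HI]).

**(G1)** There are continuous invariant line fields $E^s$ and $E^u$, and $d\pi$ maps each of them onto the normal line of the geodesic. In the norm $|d\pi(\cdot)|$, the flow contracts $E^s$ by the factor $\exp(-\int_0^tu\circ\phi^s\,ds)$, where $u\colon SM\to[\alpha,\beta]$ is continuous. The same holds for $E^u$ in negative time. In particular, $\pi$ is a local diffeomorphism on each weak stable leaf.

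**(G2)** Suppose that two geodesic segments in the universal cover have corresponding endpoints at distance at most $\delta\le1$, and that the first has length $t\geq 2$. After a time shift $O(\delta)$, their tangent vectors at time $s\in[0,t]$ are at distance $O(\delta e^{-\alpha\min(s,t-s)})$. The constants depend only on $\alpha$ and $\beta$.

**(G3)** The fundamental group acts minimally on the circle at infinity. Hence the orbits homoclinic to a given periodic orbit are dense in $SM$.

A non-closed geodesic crosses itself only transversally, so a compact arc of it has finitely many multiple points.

### 2.2 Branches

A *square* is a smoothly embedded copy of $Q=[-1,1]^2$ in $SM$, transverse to the flow. We use coordinates $(x,y)$ and the maximum norm on it. A vector is *horizontal* if $|\dot y|\le|\dot x|/10$. A *horizontal curve* is a regular $C^1$ curve $c\colon J_c\to Q$ with horizontal tangent vectors that joins the sides $x=\pm1$. *Vertical* vectors and curves are defined symmetrically.

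**Definition 2.1.** A *branch* is a $C^2$ diffeomorphism $T\colon V\to H$ of the form $T(z)=\phi^{\tau(z)}(z)$, with $\tau>0$ continuous, such that:

- $V\subset\{|x|<0.7\}$ is the part of $Q$ between two vertical curves, which $T$ sends into the sides $x=\pm1$;
- $H\subset\{|y|<0.7\}$ is the part of $Q$ between two horizontal curves, which $T^{-1}$ sends into the sides $y=\pm1$;
- $DT$ maps the horizontal cone strictly into itself and expands its vectors by more than $100$, and $DT^{-1}$ does the same to the vertical cone.

The *shadow* of $T$ is the compact set $\{\pi\phi^t(z):z\in V,\ 0\le t\le\tau(z)\}\subset M$.

If $c$ is a horizontal curve, so is the restriction of $T\circ c$ to $c^{-1}(V)$. We call it $Tc$. We do not reparametrize it, so $J_{Tc}\subset J_c$. Vertical curves are treated in the same way with $T^{-1}$.

Label a finite family of branches by letters. We recall the usual coding of a horseshoe (see [KH], [PT]). A word $w=a_1\cdots a_k$ gives the branch $T_w=T_{a_k}\circ\cdots\circ T_{a_1}$. The points that follow a given infinite future $w^+$ form a vertical curve $S(w^+)$ in a weak stable leaf. Those with a given infinite past $w^-$ form a horizontal curve $U(w^-)$ in a weak unstable leaf. The two curves meet at one point, written $w^-.w^+$, which depends continuously on the sequence.

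Branches persist, and vary continuously in $C^2$, when the metric is changed slightly in $C^3$ near their shadows. The curves $S(w^+)$ and $U(w^-)$ then vary continuously in $C^1$, uniformly in the sequences.

**Lemma 2.2.**

*(a) Let $Q$ be a small square on which the weak unstable and weak stable leaves have slope at most $1/100$ relative to the $x$-axis and the $y$-axis, respectively. If $t$ is large enough and $z,\phi^tz\in\frac12Q$, then there is a branch with $z\in V$ and $\tau(z)=t$. Two such branches with a common orbit segment from $V$ to $H$ are equal.*

*(b) Let $T_0$ be a branch, and let $\zeta$ be an orbit homoclinic to the periodic orbit $0^\infty.0^\infty$. Then there is a branch $T_*$ such that $\zeta$ is the orbit of $0^\infty.{*}\,0^\infty$. Its shadow can be taken in any neighbourhood of the union of $\pi\zeta$ and the shadow of $T_0$.*

*Proof.* (a) Lift the orbit segment to the universal cover, with a lift of $Q$ at each end. Let $T$ send a point of the first lift to the point where its orbit meets the second, when there is one. By (G1), the conditions on $DT$ hold wherever $T$ is defined, once $t$ is large.

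Continue $T^{-1}$ along the vertical segment through $Tz$. The image has vertical tangents and stays in $|x|\le0.65$, and the arc being mapped is $100$ times shorter. So the continuation stops only when the image is a vertical curve $S$, and $T(S)\subset\{|y|\le0.52\}$. Every horizontal segment of $Q$ meets $S$. By the same argument, an arc of it around that point, of length at most $0.02$, is mapped onto a horizontal curve in $|y|<0.7$. These arcs fill the required strip $V$. This strip is a connected component of the domain of $T$, which gives the last assertion.

(b) This is the Birkhoff–Smale construction. Take the Poincaré map along $\zeta$ from a point of $U(0^\infty)$ to a point of $S(0^\infty)$, and compose it on both sides with $T_0^k$. The weak stable and unstable leaves are transverse, so the inclination lemma gives the required branch for large $k$. ∎

### 2.3 Standard Curves

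Given a finite family of branches, fix $L>2\max\|D^2T^{\pm1}\|$. A horizontal or vertical curve is *standard* if it is $C^2$ and $|c''|\le L|c'|^2$.

If $DT(z)$ expands one horizontal vector by the factor $\Lambda$, then $\|DT(z)\|\le2\Lambda$, because $DT(z)$ contracts some vertical vector. By the chain rule, if $|c''|\le L'|c'|^2$, then $Tc$ satisfies the same inequality with the constant $L'/50+L/2$. Hence branches preserve standard curves, and every $C^2$ horizontal curve becomes standard after enough branches.

Along a standard horizontal curve we have $|(\log|x'|)'|\le L|x'|$ and $\int|x'|=2$. This gives bounded distortion:
$$|c'|\asymp1/|J_c|.\tag{2.1}$$
Here $\asymp$ means equality up to a bounded factor. In particular, $|J_c|/|J_{T_wc}|$ is comparable to the expansion of $T_w$ along $c$, uniformly in $w$.

Finally, let $\{x=\varphi(y)\}$ be a vertical curve. Then
$$|d(x-\varphi(y))(v)|\asymp|v|\quad\text{for every horizontal vector }v.\tag{2.2}$$
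So if a horizontal curve of speed $\asymp v$ crosses a vertical curve, and both are moved by $O(\theta)$ in the uniform norm, the parameter of the crossing changes by $O(\theta/v)$. All of this also holds with horizontal and vertical exchanged.

## 3. A Hyperbolic Set that Avoids a Fiber

Let the curvature of $g_0$ lie in $[-\beta^2,-\alpha^2]$. Fix once and for all an integer $\kappa>2\beta/\alpha$, and put $\varepsilon=10^{-3}\kappa^{-2}$.

**Definition 3.1.** A *system* consists of a square, a finite set $\mathcal A$ of branches with disjoint domains and disjoint images, a letter $0\in\mathcal A$, one more branch $b$, a number $\lambda>100$ and a compact set $Z\subset M$, with the following properties.

- **(S1)** For $a\in\mathcal A$, the expansions of $T_a$ on horizontal vectors and of $T_a^{-1}$ on vertical vectors lie in $(\lambda,\lambda^\kappa)$.
- **(S2)** If $\Lambda_a$ is the largest expansion of $T_a^{-1}$ on vertical vectors, then $\sum_{a\in\mathcal A}\Lambda_a^{-1}>\lambda^{-\varepsilon}$.
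- **(S3)** The orbit of $0^\infty.b\,0^\infty$ passes over a point outside the shadows of $\mathcal A$.
- **(S4)** The shadows of $\mathcal A\cup\{b\}$ lie in the interior of $Z$.

These conditions are open in the metric. By (S1) and (S2), $\#\mathcal A>\lambda^{1/2}$.

**Proposition 3.2.** *For every $o\in M$, the metric $g_0$ has a system with $o\notin Z$.*

*Proof.* A geodesic that comes within a small distance $\delta$ of $o$ during a given unit time interval spends time at least $\delta$ in the disc of radius $2\delta$ about $o$. So this event has measure $O(\delta)$. Summing over time intervals, we see that
$$E=\{v: d(\pi\phi^sv,o)>\theta e^{-\alpha|s|}\ \text{for all }s\in\mathbb R\}$$
has measure $1-O(\theta)$. Fix $\theta$ with $\mu(E)>0$.

Take a square $Q$ as in Lemma 2.2(a), centred at a point of the support of $\mu|_E$. Choose its diameter $\delta$ much smaller than $\theta$ and than the time between two visits to $Q$. The set $A=E\cap\phi^{[-\delta,\delta]}(\frac12Q)$ has positive measure. Put $\varepsilon'=\varepsilon\alpha/(8\beta)$, and take a compact set $\Omega\subset SM$ with $\mu(SM\setminus\Omega)<\varepsilon'\mu(A)^2/4$.

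By Khintchine's recurrence theorem, there are arbitrarily large $t$ with $\mu(A\cap\phi^{-t}A)\ge\mu(A)^2/2$. Discard from this intersection the vectors that spend more than $\varepsilon't$ of the time interval $[0,t]$ outside $\Omega$. By Markov's inequality, the remaining set $A_t$ has measure at least $\mu(A)^2/4$.

By Lemma 2.2(a), each $v\in A_t$ gives a branch. Let $\mathcal A$ be the set of these branches. By the triangle inequality in the universal cover, their return times are all $t+O(\delta)$. Our choice of $\delta$ then shows that distinct branches have disjoint domains and disjoint images. By (G1), condition (S1) holds with $\lambda=e^{\alpha t/2}$ when $t$ is large. In particular, $\mathcal A$ is finite.

Both $v$ and $\phi^tv$ belong to $E$, so $d(\pi\phi^sv,o)>\theta e^{-\alpha\min(s,t-s)}$ for $s\in[0,t]$. Since $\delta$ is much smaller than $\theta$, (G2) shows that the shadows of $\mathcal A$ miss $o$.

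We now check (S2). The expansion of $T_a^{-1}$ on vertical vectors is comparable to $\exp\int u$, taken along the corresponding orbit segment. The function $u$ is uniformly continuous near $\Omega$. By (G2), this integral therefore varies within one branch by at most $2\beta\varepsilon't+o(t)$. So for large $t$ the image $H_a$ has area at most $4e^{3\beta\varepsilon't}\Lambda_a^{-1}$. The flow box over $\bigcup H_a$ contains $\phi^tA_t$, so the total area of the $H_a$ is bounded below independently of $t$. Since $e^{3\beta\varepsilon't}=\lambda^{3\varepsilon/4}$, condition (S2) holds for large $t$.

Choose distinct letters $0,1\in\mathcal A$, and an open disc $D$ around $o$ that misses the shadows of $\mathcal A$. By (G3) and Lemma 2.2(b), there is a branch $b'$ such that the orbit of $0^\infty.b'0^\infty$ passes over $D$. The points $0^\infty1\,0^k.b'0^\infty$ are distinct, lie on $S(b'0^\infty)$, and converge to $0^\infty.b'0^\infty$. By (G1), only finitely many points of $S(b'0^\infty)$ pass over $o$ during the letter $b'$. For large $k$ we thus obtain a homoclinic orbit that passes over $D$ but not over $o$. Lemma 2.2(b) turns it into a branch $b$ whose shadow misses $o$. Let $Z$ be a compact neighbourhood of all the shadows that misses $o$. ∎

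The compact sets $Z$ obtained in this way have empty intersection. We can therefore fix **finitely many systems whose sets $Z$ have empty intersection**, and an open neighbourhood $\mathcal V$ of $g_0$ in which they all persist.

Given a system and a vertical curve $d$, let $K(d)\subset J_d$ be the Cantor set of parameters $s$ such that $d(s)$ has an infinite past in $\mathcal A$. Condition (S2) makes the neighbourhoods of this set large.

**Lemma 3.3.** *Let $d$ be a standard vertical curve, $s_0\in K(d)$, $0<\sigma\le|J_d|$ and $0<\delta<1$. Then*
$$\operatorname{Leb}\{s:|s-s_0|\le\sigma,\ \operatorname{dist}(s,K(d))\le\delta\sigma\}\ge C^{-1}\delta^\varepsilon\sigma,$$
*where $C$ depends only on $L$, $\lambda$ and $\kappa$.*

*Proof.* Follow the past of $d(s_0)$ until the domain of the curve first has length at most $\sigma$. By (2.1), this length is $\asymp\sigma$. Applying all words of $k$ further letters gives disjoint subintervals, each of which meets $K(d)$. They have length $O(\sigma\lambda^{-k})$ by (S1), and total length at least $C^{-1}\sigma\lambda^{-\varepsilon k}$ by (S2). Choose $k$ so that $\lambda^{-k}\asymp\delta$ and all the lengths are at most $\delta\sigma$. ∎

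## 4. Construction of the Typical Functions

**Definition 4.1.** Let $g\in\mathcal V$. A continuous function $F$ on $SM$ has a *peak* for one of our systems if there is an orbit $\zeta$, homoclinic to the periodic orbit $0^\infty.0^\infty$, such that:

1. $F\circ\zeta$ attains its maximum only at time $0$, and $F(\zeta(0))>\max_{\pi^{-1}Z}F$;
2. $F$ is $C^2$ near $\zeta(0)$, and $(F\circ\zeta)''(0)<0$;
3. at $\zeta(0)$, the differential $dF$ vanishes neither on $E^s$ nor on $E^u$.

Let $\mathcal H_g$ be the set of $F\in C^2(SM,\mathbb R)$ that have a peak for at least one of the systems.

**Lemma 4.2.** *The set $\{(F,g):g\in\mathcal V,\ F\in\mathcal H_g\}$ is open. For every $g\in\mathcal V$ and $F\in C^2(SM,\mathbb R)$, there are arbitrarily small compactly supported functions $\psi\in C^2(M,\mathbb R)$ with $F+\psi\circ\pi\in\mathcal H_g$.*

*Proof.* By Lemma 2.2(b), the orbit of a peak has the form $0^\infty.{*}\,0^\infty$, so it persists. Outside the letter $*$ it stays over $Z$. On the remaining compact segment, a unique nondegenerate maximum persists. At this maximum $dF$ vanishes on the flow direction, so condition 3 depends only on the weak stable and unstable tangent planes, which vary continuously. This proves openness.

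For the second assertion we add several functions of the base point, each small enough to preserve the strict inequalities already obtained.

Let $v$ maximize $F$ over the union of the sets $\pi^{-1}Z$, and choose a system with $\pi v\notin Z$. Adding a bump at $\pi v$ supported outside $Z$, we get $F(v)>\max_{\pi^{-1}Z}F$. By (G3), some homoclinic orbit $\zeta$ satisfies $\sup F\circ\zeta>\max_{\pi^{-1}Z}F$.

The geodesic $\pi\zeta$ is outside $Z$ only during a bounded set of times. So the supremum is attained, and $\pi\zeta$ has finitely many multiple points outside $Z$. Near each of them, add a generic small linear function, so that $(F\circ\zeta)'\ne0$ at every passage. Now $F\circ\zeta$ has a maximum over a simple point of $\pi\zeta$.

Choose coordinates $(y_1,y_2)$ centred at that point, on a neighbourhood that $\pi\zeta$ meets exactly in the $y_1$-axis. Let $\chi\ge0$ be a bump with a unique and nondegenerate maximum at the origin. Adding $\delta\chi$ with $\delta>0$ gives conditions 1 and 2. Adding $\delta'y_2\chi$ does not change $F\circ\zeta$, and by (G1) it gives condition 3 for all but at most two values of $\delta'$. ∎

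## 5. The Family of Perturbations of the Metric

Fix $g\in\mathcal V$ and one of the systems.

### 5.1 Independent Perturbations

By (S3), the orbit of $z_b=0^\infty.b\,0^\infty$ passes over a point $q$ outside the shadows of $\mathcal A$. We choose $q$ so that this happens only once, at a time $t_0$. Orient a neighbourhood of $q$, and let $Y$ be the vector field that rotates the fibers of $SM$ there.

Transport $Y(\phi^{t_0}z_b)$ by the flow to $T_b(z_b)$, and project it to $Q$ along the flow. By (G1), the resulting vector $e$ is not tangent to $S(0^\infty)$. After replacing $b$ by $b\,0^k$ for a fixed $k$, we may assume that $e$ lies in the interior of the horizontal cone.

Now fix $L$ for the family $\mathcal A\cup\{b\}$, and let $n$ be a large integer. In this section, constants are independent of $n$ and uniform over metrics close to $g$. List the words of length $n$ in $\mathcal A$ as $w_1,\dots,w_N$, and put
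$$r=\lambda^{-3\kappa n},\qquad m=15\kappa n,\qquad\eta=\lambda^{-40\kappa^2n},\qquad\rho=\eta^{3\varepsilon}.$$
Let $G_i$ be the branch of the word $0^m\,w_i\,0^n\,b\,0^m$. We have $N\ge\lambda^{n/2}$, so
$$\lambda^{-m}=r^5,\qquad\rho^2N\ge\lambda^{n/4}.\tag{5.1}$$
By (S1),
$$\lambda^{30\kappa n}\le\text{horizontal expansion of }G_i\le C\lambda^{32\kappa^2n}=o(1/\eta).\tag{5.2}$$

**Lemma 5.1.** *For large $n$ there are metrics $g_\omega$, $\omega\in[-1,1]^N$, equal to $g$ outside a fixed disc and for $\omega=0$, with $\|g_\omega-g\|_{C^3}=O(r)$, such that:*

*(a) the branches in $\mathcal A$ do not depend on $\omega$;*

*(b) $G_i$ depends only on $t=\omega_i$, and we write it $G_i^t$;*

*(c) at each point $z$ where an orbit of $G_i^t$ begins the letter $b$, the vector $\partial_tT_b(z)$ is horizontal and has size $\asymp r^4$.*

*Proof.* The points $z_i=0^\infty w_i0^n.b\,0^\infty$ lie on the single stable curve $S(b\,0^\infty)$, and they tend to $z_b$ uniformly as $n\to\infty$. For $i\ne j$, fewer than $2n$ common inverse branches take $z_i$ and $z_j$ into different strips $H_a$. Hence $|z_i-z_j|\ge C^{-1}\lambda^{-2\kappa n}$.

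Put $q_i=\pi\phi^{t_0}z_i$. By (G1), the map $(z,s)\mapsto\pi\phi^sz$, for $z\in S(b\,0^\infty)$, is a diffeomorphism near $(z_b,t_0)$. At times away from $t_0$ our geodesics are far from $q$. So, during the letter $b$, the geodesic of $z_i$ stays at distance at least $C^{-1}\lambda^{-2\kappa n}\gg r$ from every $q_j$ with $j\ne i$.

Take smooth coordinates $(y_1,y_2)$ near $q$ whose frame at $q$ is positive and orthonormal, with first vector $\phi^{t_0}z_b$. Let $\chi\ge0$ be a smooth bump supported in the unit disc with $\chi(0)>0$, and let $\Psi(y)=y_2\chi(y)$. Define
$$\psi_i(y)=r^4\,\Psi\Big(\frac{y-q_i}{r}\Big),\qquad g_\omega=\exp\Big(2\sum_i\omega_i\psi_i\Big)\,g.$$
The supports of the $\psi_i$ are disjoint and miss the shadows of $\mathcal A$. This gives the $C^3$ bound and (a).

The geodesics of $e^{2\psi}g$ are the curves whose geodesic curvature for $g$ equals $d\psi(\nu)$, where $\nu$ is the unit normal. Up to a time change, which does not affect branches, the flow of $g_\omega$ is therefore generated by
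$$X+\sum_i\omega_i\,d\psi_i(\nu)\,Y,\tag{5.3}$$
where $X$ generates $\phi_g$. This field differs from $X$ by $O(r^3)$ in $C^0$ and by $O(r)$ in $C^2$.

Suppose that an orbit of $G_i$, for the metric $g_\omega$, begins the letter $b$ at $z$. Because of the two blocks $0^m$, the point $z$ is within $O(r^5)$ of $U(0^\infty w_i0^n)$, and $T_b(z)$ is within $O(r^5)$ of $S(0^\infty)$. Since $T_b$ has moved by $O(r^3)$, we get $|z-z_i|=O(r^3)$. During the letter $b$, the orbit thus stays within $O(r^3)$ of the unperturbed orbit of $z_i$. It misses the support of every $\psi_j$ with $j\ne i$, which proves (b).

By (5.3) and variation of constants, $\partial_tT_b(z)$ is the integral along the orbit of the vectors $d\psi_i(\nu)Y$, transported to $Q$. The geodesic passes within $o(r)$ of $q_i$, with direction $\partial/\partial y_1+o(1)$, and there the transport of $Y$ is $e+o(1)$. Hence
$$\partial_tT_b(z)=r^4\Big(e\int\chi(y_1,0)\,dy_1+o(1)\Big),$$
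which proves (c). ∎

### 5.2 Getting a Stable Intersection

Let $S_j$ be the vertical curve $(G_j^0)^{-1}\{x=0\}$. These $N$ curves are kept fixed when the metric varies. The $j$-th *mark* of a horizontal curve $c$ is the parameter $s_j(c)\in J_c$ at which $c$ crosses $S_j$.

We say that $c$ is *linked* with a vertical curve $d$ if at least $\rho N$ of its marks lie within $\eta|J_c|$ of $K(d)$. Our aim is to choose $\omega$ so that linking always passes from $c$ to one of the curves $G_ic$. We begin with the first-moment estimate.

**Lemma 5.2.** *Fix $C_1$, and let $n$ be large. Let $d$ be a standard vertical curve, $s_0\in K(d)$ and $0<\sigma\le|J_d|$. Let $\xi_1,\dots,\xi_N\colon[-1,1]\to\mathbb R$ be $C_1\sigma$-Lipschitz functions whose images contain $[s_0-\sigma,s_0+\sigma]$. For uniformly random $t$, with probability at least $\rho$, at least $\rho N$ of the points $\xi_j(t)$ lie within $\eta^2\sigma$ of $K(d)$.*

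*Proof.* By Lemma 3.3, each $\xi_j(t)$ is that close to $K(d)$ with probability at least $\eta^{2\varepsilon}/(2CC_1)\ge2\rho$. So the proportion of such indices $j$ has mean at least $2\rho$. Being at most $1$, it is at least $\rho$ with probability at least $\rho$. ∎

**Lemma 5.3.** *Let $c$ and $d$ be standard horizontal and vertical curves with $\frac12\le|J_c|\le2$ and $|J_d|\ge1$. Suppose that $s_i(c)$ is within $2\eta$ of $K(d)$. Then, with probability at least $\rho$ in $t$, the curve $G_i^tc$ has at least $\rho N$ marks within $\eta^2$ of $K(d)$.*

*Proof.* The curve $\tilde c=T_{0^mw_i0^n}\,c$ does not depend on $t$. Put $\sigma=r^4|J_{\tilde c}|$. By (S1), $\sigma\ge C^{-1}\lambda^{-29\kappa^2n}$, so $\eta=o(\sigma)$.

The mark $\xi_j(t)=s_j(G_i^tc)$ is the parameter at which $T_b\tilde c$ crosses the fixed vertical curve $T_0^{-m}S_j$. At the crossing, the derivatives of $T_b(\tilde c(s))$ in $s$ and in $t$ are horizontal, with sizes $\asymp1/|J_{\tilde c}|$ and $\asymp r^4$. By (2.2) and the implicit function theorem, $|\xi_j'|\asymp\sigma$.

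Both $\xi_j(0)$ and $s_i(c)$ lie in the domain of $G_i^0c$, which has length $O(r^5|J_{\tilde c}|)=o(\sigma)$. So one point $s_0\in K(d)$ is within $o(\sigma)$ of all the $\xi_j(0)$. Apply Lemma 5.2 with a small constant multiple of $\sigma$. ∎

Put $p=6\kappa$.

**Proposition 5.4.** *For every large $n$ there are $\omega$ and a neighbourhood $\mathcal U\subset\mathcal V$ of $g_\omega$ such that the following holds for each metric in $\mathcal U$. Let $c$ be the image of a standard horizontal curve under a composition of at least $p+1$ of the branches $G_i$. Let $d$ be a standard vertical curve with $|J_d|>\eta^{-4}|J_c|$. If $c$ is linked with $d$, then some $G_ic$ is linked with $d$.*

*Consequently, there is $s\in K(d)\cap J_c$ such that $c(s)$ has an infinite future in $\mathcal A\cup\{b\}$.*

*Proof.* We first treat finitely many model curves, and then approximate $c$ and $d$ by them.

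*Step 1: choice of $\omega$.* Put $\theta=\eta^{2p}$. Consider the horizontal curves of the form $s\mapsto z+sv$ with $|z|,|v|\le1$. Choose $O(\theta^{-4})$ of them whose coefficients $(z,v)$ are $\theta$-dense among all such curves. Do the same for vertical curves.

A *test* consists of a chosen horizontal line $\ell$, a chosen vertical line $\bar d$, and indices $i_1,\dots,i_p$. There are $e^{O(n)}$ tests. For the metric $g_\omega$, put $\bar c=G_{i_p}\cdots G_{i_1}\ell$. The test *fails* if the following three statements all hold:

- $\frac12\le|J_{\bar c}|\le2$ and $|J_{\bar d}|\ge1$;
- at least $\rho N$ marks of $\bar c$ are within $2\eta$ of $K(\bar d)$;
- no curve $G_i\bar c$ has at least $\rho N$ marks within $\eta^2$ of $K(\bar d)$.

Choose $\omega$ uniformly at random, and condition on $\omega_{i_1},\dots,\omega_{i_p}$. This fixes $\bar c$ and its marks, while $K(\bar d)$ does not depend on $\omega$. If the first two statements hold, then Lemma 5.3 applies to at least $\rho N-p$ indices $i\notin\{i_1,\dots,i_p\}$. By Lemma 5.1(b), the corresponding events are independent. By (5.1), the test fails with probability at most
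$$(1-\rho)^{\rho N-p}\le\exp(p-\lambda^{n/4}).$$
For large $n$ we can therefore fix an $\omega$ for which no test fails.

*Step 2: approximation.* Let $c$ and $d$ be as in the statement. Apply the same affine change of parameter to both, so that $J_c=[0,1]$. Write $c=G_{i_p}\cdots G_{i_1}\hat c$. By (2.1) and (5.2), the standard curve $\hat c$ has speed $\asymp v$ for some $v$ with $\eta^p\le v\le\eta^4$.

Since $c$ is linked with $d$, there is $s_0\in K(d)\cap[-1,2]$. Follow the past of $d(s_0)$ until the domain first has length at most $\eta^{-4}$. This gives a standard vertical curve $\hat d$ of speed $\asymp\eta^4$.

Each of the points $\hat c(0)$ and $\hat d(s_0)$ lies in the domain of a branch and in the image of a branch, hence in $(-0.7,0.7)^2$. So both curves are defined on $[-2,3]$, and their tangent lines at these points are a horizontal and a vertical curve. Since the strips $H_a$ are disjoint, $K(d)$ and $K(\hat d)$ agree on $[-2,3]$. Taylor's formula now gives chosen lines $\ell$ and $\bar d$ with
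$$|\hat c-\ell|=O(v^2),\qquad|\hat d-\bar d|=O(\eta^8)\qquad\text{on }[-2,3].$$
Together with $i_1,\dots,i_p$, they form a test.

The endpoints of $J_c$, the marks of $c$ and the marks of all the $G_ic$ are the parameters at which $\hat c$ crosses certain vertical curves. These curves belong to a finite list that depends only on $n$ and, continuously, on the metric. Choose $\mathcal U$ so small that they, and all the curves $U(w^-)$ with $w^-$ in $\mathcal A$, stay within $\theta$ of their positions for $g_\omega$.

By the remark after (2.2), all these endpoints and marks differ by $O(\eta^4)$ from those of $\bar c$ and $G_i\bar c$. For the same reason, each point of $K(d)\cap[-1,2]$ is within $O(\eta^4)$ of $K(\bar d)$, and the same holds with $d$ and $\bar d$ exchanged.

Hence the first two statements in Step 1 hold for this test. The test does not fail, so some $G_i\bar c$ has at least $\rho N$ marks within $\eta^2$ of $K(\bar d)$. The corresponding marks of $G_ic$ are within $2\eta^2$ of $K(d)$. By (5.2), $2\eta^2\le\eta|J_{G_ic}|$. Thus $G_ic$ is linked with $d$.

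The hypotheses now hold for $G_ic$, so we can repeat the argument. The nested domains shrink to a point $s$, and their distances to the closed set $K(d)$ tend to zero. ∎

## 6. The Final Proofs

**Proposition 6.1.** *Let $g'$ belong to the set $\mathcal U$ of Proposition 5.4, and let $F$ have a peak for $g'$ and the system used there. Then $\mathbb L(\phi_{g'},F)\cap\mathbb M(\phi_{g'},F)$ contains an interval.*

*Proof.* By Lemma 2.2(b), the orbit of the peak is that of a point $z_*=0^\infty.{*}\,0^\infty$. Subtracting a constant from $F$, we may assume that the value at the peak is $0$, so that $\max_{\pi^{-1}Z}F<0$. On the domain of $T_*$ put
$$\Phi(z)=\max_{0\le t\le\tau_*(z)}F(\phi^tz).$$

For $z$ near $z_*$, conditions 1 and 2 of Definition 4.1 show that the maximum is attained at a single time $t(z)$, which is a $C^1$ function of $z$. Then $d\Phi(z)=d(F\circ\phi^t)(z)|_{t=t(z)}$ is $C^1$, so $\Phi$ is $C^2$ near $z_*$.

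By condition 3, the level curve of $\Phi$ through $z_*$ is transverse to $U(0^\infty)$ and to $S(*\,0^\infty)$. So there are $C^2$ coordinates $(s,h)$ centred at $z_*$, with $h=\Phi$, in which these two curves are tangent at the origin to $\{s=0\}$ and $\{s=h\}$, respectively. Let $\ell_h(s)$ be the point with coordinates $(s,h)$.

By the inclination lemma and Section 2.3, we can fix $k_0$ so that $d_h=T_0^{-k_0}\ell_h$ is a standard vertical curve for all small $h$. Likewise, $T_0^kT_*\ell_h$ is a standard horizontal curve for all large $k$. Put
$$c_h=G_1^{p+1}\,T_0^k\,T_*\,\ell_h,\qquad R=|J_{c_0}|,$$
where $G_1^{p+1}$ here denotes the $(p+1)$-st iterate of $G_1$. We let $k\to\infty$ with $n$ fixed. Then $R\to0$, and $J_{c_0}$ lies within $O(R)$ of the point $0\in K(d_0)$.

The pull-backs of vertical curves by $T_0^kT_*$ converge in $C^1$ to $S(*\,0^\infty)$. Hence, uniformly for $h=O(R)$,
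$$s_j(c_h)=s_j(c_0)+h+o(R),\qquad|J_{c_h}|=R+o(R).$$
The curves $U(w^-)$ are tangent to a continuous line field, which at the origin is tangent to $\{s=0\}$. Hence, for $h=O(R)$, every point $s=O(R)$ of $K(d_0)$ lies within $o(R)$ of $K(d_h)$.

Apply Lemma 5.2 to $d_0$, with $s_0=0$, $\sigma=R$ and
$$\xi_j(t)=s_j(c_0)-s_1(c_0)+2Rt.$$
Here $C_1=2$, so the required size of $n$ does not depend on $F$. We obtain $h_1=O(R)$ such that at least $\rho N$ of the points $s_j(c_0)+h_1$ lie within $\eta^2R$ of $K(d_0)$. For large $k$, it follows that $c_h$ is linked with $d_h$ for every $h$ in the interval
$$I=[h_1-\eta^2R,\ h_1+\eta^2R].$$
For large $k$ we also have $|J_{d_h}|>\eta^{-4}|J_{c_h}|$ and $h>\max_{\pi^{-1}Z}F$ for all $h\in I$.

Let $h\in I$. Proposition 5.4 gives a point $z=\ell_h(s)$ with itinerary
$$\cdots a_{-2}\,a_{-1}\,.\,{*}\,a_1\,a_2\cdots,\qquad a_j\in\mathcal A\cup\{b\}.$$
During the letter $*$, the maximum of $F$ along its orbit is $\Phi(z)=h$. At all other times the orbit lies over $Z$, where $F<h$. So $h\in\mathbb M(\phi_{g'},F)$.

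Now put $B_j=a_{-j}\cdots a_{-1}\,{*}\,a_1\cdots a_j$, and consider the orbit of $0^\infty.B_1B_2B_3\cdots$. The points at which it begins the letter $*$ converge to $z$, so the corresponding maxima of $F$ converge to $h$. At all other times it lies over $Z$. So $h\in\mathbb L(\phi_{g'},F)$. ∎

**Proof of Theorems 1.1 and 1.2.** For each of our finitely many systems, take the union of the open sets $\mathcal U$ given by Proposition 5.4, over all $g\in\mathcal V$ and all large $n$. This union is open. It is also dense in $\mathcal V$, because $g_\omega-g$ is supported in a fixed disc and tends to $0$ in $C^3$ as $n\to\infty$. Let $\mathcal G$ be the intersection of these finitely many unions. It is open and dense in $\mathcal V$, so it contains metrics arbitrarily close to $g_0$.

By Proposition 6.1, both spectra contain an interval whenever $g\in\mathcal G$ and $F\in\mathcal H_g$. Lemma 4.2 gives openness, persistence and density. The perturbations in that lemma are functions on $M$, so it also gives Theorem 1.2. ∎

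## 7. The Spectrum of the Height Function

Let $g\in\mathcal G$, and fix an end of $M$. We use the standard description of a cusp ([E2], [HI]). For large $h_0$, the region $\{\operatorname{ht}>h_0\}$ is the quotient of a horoball $B$ in the universal cover, centred at a point $\xi$, by a parabolic isometry $\gamma$. On $B$ the height lifts to a Busemann function. This function is $C^2$ and concave, has unit gradient, and has negative Hessian in the direction of the horocycles.

**Proof of Theorem 1.3.** By Proposition 6.1, it suffices to find a peak for $\operatorname{ht}\circ\pi$. Take any of our systems, and let $P^-,P^+$ be the endpoints of a lift of its periodic orbit $0^\infty.0^\infty$. The geodesic $\zeta_k$ from $P^-$ to $\gamma^kP^+$ projects to a homoclinic orbit. Since $\gamma^kP^+\to\xi$, its greatest height inside $B$ tends to infinity with $k$.

Ideal triangles are uniformly thin. So $\zeta_k$ lies within a bounded distance of the union of the geodesics $(P^-,\xi)$ and $\gamma^k(\xi,P^+)$. The parts of these two geodesics outside $B$ project to a bounded subset of $M$ that does not depend on $k$. It follows that the part of $\zeta_k$ outside $B$ projects to points of height bounded above independently of $k$.

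For large $k$, the maximum of the height along the projected geodesic is therefore attained only inside $B$, and it exceeds $\max_Z\operatorname{ht}$. There the height is concave along $\zeta_k$, with negative second derivative at the point of tangency with a horocycle. This gives conditions 1 and 2 of Definition 4.1. At that point the gradient of the height is a unit normal to the geodesic, so (G1) gives condition 3. ∎

## References

[AMU] M. Artigiani, L. Marchese, C. Ulcigrai, *Persistent Hall rays for Lagrange spectra at cusps of Riemann surfaces*, arXiv:1710.02042.

[CF] T. W. Cusick, M. E. Flahive, *The Markoff and Lagrange Spectra*, American Mathematical Society, 1989.

[E1] P. Eberlein, *Geometry of Nonpositively Curved Manifolds*, University of Chicago Press, 1996.

[E2] P. Eberlein, *Lattices in spaces of nonpositive curvature*, Ann. of Math. 111 (1980).

[H] M. Hall, *On the sum and product of continued fractions*, Ann. of Math. 48 (1947).

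[HI] E. Heintze, H.-C. Im Hof, *Geometry of horospheres*, J. Differential Geom. 12 (1977).

[K] A. Katok, *Lyapunov exponents, entropy and periodic orbits for diffeomorphisms*, Publ. Math. IHÉS 51 (1980).

[KH] A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.

[MR1] C. G. Moreira, S. Romaña, *On the Lagrange and Markov dynamical spectra*, Ergodic Theory Dynam. Systems 37 (2017).

[MR2] C. G. Moreira, S. Romaña, *On the Lagrange and Markov dynamical spectra for geodesic flows in surfaces with negative curvature*, arXiv:1505.05178.

[MY1] C. G. Moreira, J.-C. Yoccoz, *Stable intersections of regular Cantor sets with large Hausdorff dimensions*, Ann. of Math. 154 (2001).

[MY2] C. G. Moreira, J.-C. Yoccoz, *Tangences homoclines stables pour des ensembles hyperboliques de grande dimension fractale*, Ann. Sci. Éc. Norm. Supér. 43 (2010).

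[PP] J. Parkkonen, F. Paulin, *Prescribing the behaviour of geodesics in negative curvature*, Geom. Topol. 14 (2010).

[PT] J. Palis, F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations*, Cambridge University Press, 1993.

[R] S. Romaña, *On the Lagrange and Markov dynamical spectra for Anosov flows in dimension 3*, arXiv:1605.01783.

[RV] E. Rego, P. Varandas, *Hausdorff dimension and flexibility for attractors of non-uniformly hyperbolic flows*, arXiv:2610.13160.

[SS] T. A. Schmidt, M. Sheingorn, *Riemann surfaces have Hall rays at each cusp*, Illinois J. Math. 41 (1997).

[T] Y. Takahashi, *Sums of two homogeneous Cantor sets*, arXiv:1710.10066.
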